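\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\Ex}{\mathbb E}
\newcommand{\bx}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\aff}{\operatorname{aff}}

\title[A short proof of the localized dimension formula]
{A short proof of the localized dimension formula for almost additive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37C45; Secondary: 28A80, 37B40.}
\keywords{Almost additive potential, multifractal analysis, localized level set, martingale.}

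\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barral and Qu on the dimension of the sets $\{x:\lim_n\phi_n(x)/n=\xi(x)\}$, where $(\phi_n)$ is a vector-valued almost additive potential on a topologically mixing subshift of finite type and $\xi$ is a continuous function. The hypotheses are unchanged, and the multifractal analysis for constant $\xi$ is proved along the way. The lower bound comes from one random sequence, whose $k$-th block has length $k$ and is drawn from an invariant measure which is optimal for the current value of $\xi$. The proof needs no thermodynamic formalism, no ergodic theorem, and no approximation by H\"older potentials or by Markov measures.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a continuous self-map of a compact metric space $X$, and let $\M$ be the set of its invariant Borel probability measures. A sequence $\Phi=(\phi_n)_{n\ge1}$ of continuous maps from $X$ to $\R^d$ is an {\it almost additive potential} when
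$$
C(\Phi):=\sup_{n,k\ge1}\|\phi_{n+k}-\phi_n-\phi_k\circ T^n\|_\infty<\infty .
$$
Birkhoff sums are the case $C(\Phi)=0$. Each $\mu\in\M$ has a mean value $\Phi_*(\mu)=\lim_n\frac1n\int\phi_n\,d\mu$, and these values form a set $L_\Phi\subset\R^d$. The problem considered here is to find, for a continuous $\xi:X\to\R^d$, the dimension of
$$
E_\Phi(\xi)=\Big\{x\in X:\ \lim_{n\to\infty}\frac{\phi_n(x)}n=\xi(x)\Big\}.
$$

For a constant $\xi\equiv\alpha$ and expanding conformal dynamics, the answer is a conditional variational principle: one maximizes the ratio of entropy to Lyapunov exponent under the constraint $\Phi_*(\mu)=\alpha$ (see \cite{FFW,FLW,BSS} for Birkhoff sums and \cite{BD} for almost additive potentials). Non-constant $\xi$ were first treated by Barral and Qu \cite{BQ}, on a topologically mixing subshift of finite type whose metric is defined by a second almost additive potential $\Psi$. When $d=1$ and $\xi(X)\subset L_\Phi$, their result reads
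$$
\dim_HE_\Phi(\xi)=\max\Big\{\frac{h_\mu(T)}{-\Psi_*(\mu)}:\ \mu\in\M,\ \Phi_*(\mu)\in\xi(X)\Big\}.
$$
Localized averages were then studied for $\beta$-transformations in \cite{TWWX}. Later Cuneo \cite{Cu} showed that an almost additive potential is uniformly within $o(n)$ of the Birkhoff sums of a continuous function. This removes the non-additivity from the problem, but not the moving target $\xi(x)$ nor the lack of regularity.

Our purpose is to prove the main results of \cite{BQ} in a simpler way. The original proof concatenates typical orbits of ergodic measures. The optimal measures need not be ergodic, so they have to be approximated. Typical behavior sets in at a speed which depends on the measure, so the values of $\xi$ have to be discretized and the lengths of the blocks tuned. We avoid all this by never asking a block to be typical. A word of length $k$ drawn from {\it any} invariant measure has the right potential and enough information {\it in expectation}, with an error which is uniform in the measure. It is then enough to apply the martingale law of large numbers once, across blocks of lengths $1,2,3,\dots$

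Section~\ref{statements} contains the definitions, the two theorems, and the two propositions on which they rest. The propositions are proved in Section~\ref{props}, and the theorems in Sections~\ref{proof1} and~\ref{proof2}. The only outside results used are the textbook facts of Section~\ref{facts}.

\section{Definitions and main results}\label{statements}

\subsection{Definitions}

\subsubsection{The subshift and its metric}
From now on $X=\Sigma_A$ is the one-sided subshift over $\{1,\dots,m\}$ defined by a primitive $0$--$1$ matrix $A$, and $T$ is the shift. We write $\Sigma_{A,n}$ for the set of admissible words of length $n$; all words below are admissible. The length of a word $w$ is $|w|$, its cylinder is $[w]$, and $w^*$ is $w$ without its last letter. The prefix of length $n$ of $x$ is $x|_n$, and the longest common prefix of $x$ and $y$ is $x\wedge y$.

We fix an almost additive potential $\Phi$ with values in $\R^d$, and a real one $\Psi=(\psi_n)$ such that $c:=-\max\psi_1-C(\Psi)>0$. With $\phi_0=0$ and $\psi_0=0$, we have $\psi_{n+1}\le\psi_n-c$ for all $n\ge0$. Put
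$$
\Psi[w]=\sup_{x\in[w]}e^{\psi_{|w|}(x)},\qquad d_\Psi(x,y)=\Psi[x\wedge y]\quad(x\ne y).
$$
Since $\Psi[x|_k]$ decreases to $0$, this defines an ultrametric which induces the product topology. All dimensions refer to it. For $0<r<1$, the closed ball $B(x,r)$ is $[w]$, where $w$ is the unique prefix of $x$ such that
\begin{equation}\label{ball}
\Psi[w]\le r<\Psi[w^*].
\end{equation}
For $n\ge1$, let $\B_n$ be the set of words satisfying \eqref{ball} with $r=e^{-n}$. It contains one word for each closed ball of that radius. We agree that $\log0=-\infty$, and that the empty set has dimension $0$ and supremum $0$.

\subsubsection{Classical facts}\label{facts}\

\smallskip\noindent
{\bf (F1) Entropy} \cite[Chapters 4 and 8]{Wa}. For $\mu\in\M$,
$$
h(\mu):=h_\mu(T)=\inf_{k\ge1}\frac1k\sum_{w\in\Sigma_{A,k}}-\mu([w])\log\mu([w]).
$$
In particular $h$ is upper semi-continuous on the compact convex set $\M$. Entropy is affine in the measure, does not increase under factor maps, and satisfies $h_\mu(T^q)=qh_\mu(T)$. The uniform Bernoulli shift on $N$ symbols has entropy $\log N$.

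\smallskip\noindent
{\bf (F2) Dimensions} (see \cite[Chapter 2]{Fa}; these facts hold in any compact metric space). Hausdorff and packing dimensions are countably stable, and $\dim_H\le\dim_P$. If a nonempty set $V$ is covered by $a_n$ balls of radius $e^{-n}$ for every large $n$, then
$$
\dim_HV\le\underline{\dim}_BV\le\liminf_n\frac{\log a_n}n,\qquad
\dim_PV\le\overline{\dim}_BV\le\limsup_n\frac{\log a_n}n.
$$
If a Borel probability measure $\rho$ satisfies $\liminf_{r\to0}\log\rho(B(x,r))/\log r\ge s$ almost everywhere, then every set of full measure has Hausdorff dimension at least $s$ (mass distribution principle).

\smallskip\noindent
{\bf (F3) Law of large numbers.} Let $(Z_k)_{k\ge1}$ be random vectors adapted to a filtration, with conditional expectations $\Ex_k$. If $\Ex|Z_k|^2=O(k^2)$, then almost surely
$$
\sum_{j=1}^k(Z_j-\Ex_{j-1}Z_j)=o(k^2).
$$
Indeed, the martingale $\sum_{j\le k} j^{-2}(Z_j-\Ex_{j-1}Z_j)$ is bounded in $L^2$, so it converges almost surely, and Kronecker's lemma applies \cite[Chapter 12]{Wi}.

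\subsection{The dimension functions; weak concavity}
We compare $\D(\alpha)=\dim_HE_\Phi(\alpha)$ with the two functions used in \cite{BQ}. The first one counts balls. For $\alpha\in\R^d$ and $\eps>0$ let
$$
F(\alpha,n,\eps)=\Big\{w\in\B_n:\ \Big|\frac{\phi_{|w|}(x)}{|w|}-\alpha\Big|<\eps\ \text{ for some }x\in[w]\Big\}.
$$
Denote by $\underline\Lambda(\alpha,\eps)$ and $\overline\Lambda(\alpha,\eps)$ the lower and upper limits of $\frac1n\log\#F(\alpha,n,\eps)$ as $n\to\infty$, and by $\underline\Lambda(\alpha)$ and $\overline\Lambda(\alpha)$ their monotone limits as $\eps\to0$. The second function is
$$
\E(\alpha)=\sup\Big\{\frac{h(\mu)}{-\Psi_*(\mu)}:\ \mu\in\M,\ \Phi_*(\mu)=\alpha\Big\}\qquad(\alpha\in L_\Phi).
$$

A function $g$ on a convex set is {\it weakly concave} if, for some $\kappa\ge1$, every pair of points $\alpha,\beta$ admits weights $a,b\in[\kappa^{-1},\kappa]$ with
$$
tg(\alpha)+(1-t)g(\beta)\le g\Big(\frac{ta\alpha+(1-t)b\beta}{ta+(1-t)b}\Big)\qquad\text{for all }t\in[0,1].
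$$
We write $\aff(L_\Phi)$ for the affine hull of $L_\Phi$, and $\ri(L_\Phi)$ for the interior of $L_\Phi$ relative to this hull.

\subsection{Main results}
The next two statements are Theorems 2.2 and 2.3 of \cite{BQ}. We include in the first one the existence of the limits which it involves.

\begin{theorem}[{\bf Constant levels}]\label{level}\
\begin{enumerate}
\item The set $E_\Phi(\alpha)$ is nonempty exactly when $\alpha\in L_\Phi$. On $L_\Phi$ we have $\D=\underline\Lambda=\overline\Lambda=\E$, and this function is weakly concave.
\item The limit $D(\Psi)=\lim_n\frac1n\log\#\B_n$ exists, and
$$\dim_H\Sigma_A=\dim_B\Sigma_A=D(\Psi)=\max_{L_\Phi}\D.$$
\end{enumerate}
\end{theorem}

\begin{theorem}[{\bf Localized levels}]\label{local}
Let $\xi:\Sigma_A\to\aff(L_\Phi)$ be continuous, and set
$$
s_-=\sup\{\D(\alpha):\alpha\in\xi(\Sigma_A)\cap\ri(L_\Phi)\},\qquad
s_+=\sup\{\D(\alpha):\alpha\in\xi(\Sigma_A)\cap L_\Phi\}.
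$$
\begin{enumerate}
\item $\dim_HE_\Phi(\xi)\ge s_-$.
\item When $\xi(\Sigma_A)\subset L_\Phi$, the set $E_\Phi(\xi)$ is dense.
\item When $s_-=s_+$, we have $\dim_HE_\Phi(\xi)=\dim_PE_\Phi(\xi)=s_+$.
\item When $d=1$ and $\xi(\Sigma_A)\subset L_\Phi$, the set $E_\Phi(\xi)$ is dense and $\dim_HE_\Phi(\xi)=\dim_PE_\Phi(\xi)=s_+$.
\end{enumerate}
\end{theorem}

Both theorems follow quickly from one lower bound and one upper bound.

\begin{proposition}\label{lower}
Let $\xi:\Sigma_A\to\R^d$ be continuous, $u$ a nonempty word and $s\ge0$. Suppose that $\xi(x)\in L_\Phi$ and $\E(\xi(x))\ge s$ for all $x\in[u]$. Then $E_\Phi(\xi)\cap[u]$ is nonempty and has Hausdorff dimension at least $s$.
\end{proposition}

\begin{proposition}\label{upper}
If $\alpha\in\R^d$ and $\overline\Lambda(\alpha)\ge0$, then $\alpha\in L_\Phi$ and $\overline\Lambda(\alpha)\le\E(\alpha)$.
\end{proposition}

\begin{remark}
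(1) In the proof of Proposition~\ref{lower}, the idea of choosing the next measure from the value of $\xi$ on the current cylinder is that of \cite{BQ}. The localized Bernoulli measures of \cite{BDJS} are a related construction, with blocks of one letter. Comparing the mass of a cylinder with a sum of conditional entropies through a martingale is the method of local entropy averages; see Hochman and Shmerkin \cite{HS}. Our contribution is to combine these ideas with blocks of length $k$ drawn directly from the optimal, possibly non-ergodic, measures.

(2) The proof of Proposition~\ref{upper} turns a family of words into a Bernoulli measure on blocks. This device is standard; we follow the use made of it by Jordan and Rams \cite[Section 3]{JR}, whose methods build on \cite{JJOP}. Convex combinations of optimal measures, which we use in Sections~\ref{proof1} and~\ref{proof2}, serve in \cite[Section 4]{JR} to prove the continuity of a spectrum. The criterion for $E_\Phi(\alpha)\neq\emptyset$, reproved here, is quoted in \cite{BQ} from \cite{FH}.

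(3) In \cite{BQ}, the equality $\underline\Lambda=\overline\Lambda$ and the weak concavity are obtained by separate counting arguments, and Theorem~\ref{level}(2) by perturbing $\Psi$ and solving Bowen's equation. Here all three are consequences of the single chain $\E\le\D\le\underline\Lambda\le\overline\Lambda\le\E$. We do not revisit the geometric applications given in \cite{BQ}.
\end{remark}

\section{Proofs of Propositions \ref{lower} and \ref{upper}}\label{props}

\subsection{Concatenation of words}
We treat the two potentials together, as $\Gamma=(\gamma_n)$ with $\gamma_n=(\phi_n,\psi_n)$. By almost additivity there is a constant $C$ such that
\begin{equation}\label{aa}
|\gamma_{n+k}-\gamma_n-\gamma_k\circ T^n|\le C\quad\text{and}\quad|\gamma_{n+k}-\gamma_n|\le Ck\qquad(n,k\ge0).
\end{equation}
In particular $-Cn\le\psi_n\le-cn$. Hence $c\le-\Psi_*\le C$, and a word satisfying \eqref{ball} has length
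\begin{equation}\label{length}
|\log r|/C\le|w|\le1+|\log r|/c.
\end{equation}

Fix $p\ge1$ with $A^{p+1}>0$, and for each ordered pair of letters fix a word of length $p$ which connects the first to the second. For nonempty words $w,w'$, let $w*w'$ consist of $w$, then the connecting word determined by the last letter of $w$ and the first letter of $w'$, then $w'$. For each word $w$ fix a point $x_w\in[w]$, and write $\gamma(w)=(\phi(w),\psi(w))=\gamma_{|w|}(x_w)$. Finally let
$$
v_n=\sup\{|\gamma_n(x)-\gamma_n(y)|:x|_n=y|_n\},\qquad e_n=v_n+(p+1)C.
$$

\begin{lemma}\label{glue}\
\begin{enumerate}
\item $\big|\int\gamma_n\,d\mu-n\Gamma_*(\mu)\big|\le C$ for all $\mu\in\M$ and $n\ge1$.
\item $v_n=o(n)$, and so $e_n=o(n)$.
\item If $x=w_0*w_1*w_2*\cdots$ and $N_k=\sum_{j=0}^k(|w_j|+p)$, then
$$
\Big|\gamma_{N_k}(x)-\sum_{j=0}^k\gamma(w_j)\Big|\le\sum_{j=0}^ke_{|w_j|}.
$$
\end{enumerate}
\end{lemma}

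\begin{proof}
(1) By \eqref{aa} and invariance, $|\int\gamma_{qn}\,d\mu-q\int\gamma_n\,d\mu|\le qC$. Divide by $q$ and let $q\to\infty$.

(2) Fix $k$, and let $\omega_j$ be the largest oscillation of $\gamma_k$ on a cylinder of length $j$. By uniform continuity $\omega_j\to0$. With $q=\lfloor n/k\rfloor$, \eqref{aa} gives $|\gamma_n-\sum_{i<q}\gamma_k\circ T^{ik}|\le(q+k)C$. If $x|_n=y|_n$, then $T^{ik}x$ and $T^{ik}y$ share their first $q-i$ letters. Thus $v_n\le2(q+k)C+\omega_1+\dots+\omega_q$, and $\limsup_n v_n/n\le2C/k$ for every $k$.

(3) Cut the orbit at the times $N_j$. For each block, the cut costs at most $C$, dropping the $p$ connecting letters costs at most $pC$, and moving to the point $x_{w_j}$ costs at most $v_{|w_j|}$.
\end{proof}

By (1), $\Gamma_*$ is a uniform limit of continuous affine maps on $\M$, so it is continuous and affine. Hence $L_\Phi$ is compact and convex, and $h/(-\Psi_*)$ is upper semi-continuous. For each $\alpha\in L_\Phi$ we can therefore fix $\mu_\alpha\in\M$ with
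\begin{equation}\label{opt}
\Phi_*(\mu_\alpha)=\alpha,\qquad h(\mu_\alpha)=-\E(\alpha)\Psi_*(\mu_\alpha).
\end{equation}

\subsection{Proof of Proposition \ref{lower}}\

\smallskip
{\bf Step 1:} {\it A random point of $[u]$.}
Start from $U_0=u$. Once the word $U_{k-1}$ is known, put
$$
\alpha_k=\xi(x_{U_{k-1}}),\qquad\nu_k=\mu_{\alpha_k},
$$
draw a word $W_k\in\Sigma_{A,k}$, giving probability $\nu_k([w])$ to each $w$, and set $U_k=U_{k-1}*W_k$. Each step has finitely many possible pasts, so no regularity of $\alpha\mapsto\mu_\alpha$ is needed. Let $\rho$ be the law of
$$
\bx=u*W_1*W_2*\cdots\in[u],
$$
and let $I_k=-\log\nu_k([W_k])$. The blocks occupy deterministic positions, so $U_k$ determines $W_1,\dots,W_k$, and
\begin{equation}\label{mass}
-\log\rho([U_k])=I_1+\dots+I_k.
\end{equation}

{\bf Step 2:} {\it The law of large numbers.}
Let $\Ex_k$ be the expectation given $W_1,\dots,W_k$. Lemma~\ref{glue}(1) yields
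$$
|\Ex_{k-1}\gamma(W_k)-k\Gamma_*(\nu_k)|\le v_k+C=o(k),
$$
while (F1), \eqref{opt} and $\E(\alpha_k)\ge s$ yield
$$
\Ex_{k-1}I_k\ge kh(\nu_k)\ge-sk\Psi_*(\nu_k).
$$
The second moments are $O(k^2)$. Indeed $|\gamma(W_k)|\le Ck$. Also, $t^2\le e^t$ for $t\ge0$, and $\Ex_{k-1}e^{I_k}$ is the number of words of length $k$ with positive $\nu_k$-mass, so Jensen's inequality gives
$$
\Ex_{k-1}(I_k/k)^2\le\Ex_{k-1}e^{I_k/k}\le\big(\Ex_{k-1}e^{I_k}\big)^{1/k}\le m.
$$
Applying (F3) to $Z_k=(\gamma(W_k),I_k)$, we find that almost surely
\begin{equation}\label{lln}
\sum_{j=1}^k\gamma(W_j)=\sum_{j=1}^kj\,\Gamma_*(\nu_j)+o(k^2),\qquad
\sum_{j=1}^kI_j\ge-s\sum_{j=1}^kj\,\Psi_*(\nu_j)+o(k^2).
\end{equation}

{\bf Step 3:} {\it Conclusion.}
Fix an outcome for which \eqref{lln} holds. Put $N_k=|U_k|+p$, and for large $n$ define $k$ by $N_k\le n<N_{k+1}$. Then $n-N_k=O(k)$ and $n=(1+2+\dots+k)+O(k)$. By \eqref{aa}, Lemma~\ref{glue}(2), (3) and \eqref{lln},
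\begin{equation}\label{key}
\phi_n(\bx)=\sum_{j=1}^kj\,\alpha_j+o(n),\qquad\psi_n(\bx)=\sum_{j=1}^kj\,\Psi_*(\nu_j)+o(n).
\end{equation}
Since $x_{U_{j-1}}\to\bx$ and $\xi$ is continuous at $\bx$, we have $\alpha_j\to\xi(\bx)$. The first relation then gives $\phi_n(\bx)/n\to\xi(\bx)$. Hence $\rho(E_\Phi(\xi)\cap[u])=1$, and this set is nonempty.

As $[\bx|_n]\subset[U_k]$, the second relation in \eqref{key}, together with \eqref{mass} and \eqref{lln}, gives
$$
\log\rho([\bx|_n])\le s\,\psi_n(\bx)+o(n).
$$
Write $B(\bx,r)=[\bx|_n]$ as in \eqref{ball}. Then $\psi_n(\bx)\le\log r$, and $n$ is comparable to $|\log r|$ by \eqref{length}. So $\log\rho(B(\bx,r))\le s\log r+o(|\log r|)$ as $r\to0$, and the mass distribution principle finishes the proof.\hfill$\Box$

\subsection{Proof of Proposition \ref{upper}}
Choose a sequence of pairs $(n,\eps)$, with $n\to\infty$ and $\eps\to0$, along which $F(\alpha,n,\eps)\ne\emptyset$ and $\frac1n\log\#F(\alpha,n,\eps)\to\overline\Lambda(\alpha)$. Unless stated otherwise, limits are taken along this sequence. Let $\ell$ be the most frequent length in $F(\alpha,n,\eps)$, and let $G$ be the set of its words of that length. By \eqref{length}, there are $O(n)$ possible lengths, all comparable to $n$. Thus
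\begin{equation}\label{count}
\tfrac1n\log\#G\to\overline\Lambda(\alpha).
\end{equation}
Each $w\in G$ satisfies
\begin{equation}\label{words}
|\phi(w)-\ell\alpha|\le\eps\ell+v_\ell,\qquad-\psi(w)\le n+v_{\ell-1}+C,
\end{equation}
the second bound coming from $\Psi[w^*]>e^{-n}$ and \eqref{aa}.

Let $q=\ell+p$, and let $\eta$ be the law of $w_0*w_1*\cdots$, where the $w_j$ are independent and uniform in $G$. The system $(\Sigma_A,T^q,\eta)$ is isomorphic to the uniform Bernoulli shift on $G$. Put $\eta_i=\eta\circ T^{-i}$ and $\nu=\frac1q\sum_{i=0}^{q-1}\eta_i\in\M$. Since $T^{q-i}$ is a factor map from $(T^q,\eta_i)$ to $(T^q,\eta)$, (F1) gives
\begin{equation}\label{ent}
qh(\nu)=h_\nu(T^q)=\frac1q\sum_{i=0}^{q-1}h_{\eta_i}(T^q)\ge\log\#G.
\end{equation}
By \eqref{aa}, $|\gamma_N\circ T^i-\gamma_N|\le(2i+1)C$ for all $N$. Hence, for fixed $n$,
$$
q\,\Gamma_*(\nu)=\lim_{k\to\infty}\frac1k\int\gamma_{kq}\,d\eta,
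$$
and by Lemma~\ref{glue}(3) this vector is within $e_\ell$ of the average of $\gamma(w)$ over $G$. So \eqref{words} gives
$$
\Phi_*(\nu)\to\alpha,\qquad0<-q\,\Psi_*(\nu)\le n+o(n).
$$
With \eqref{count} and \eqref{ent}, we get $\liminf h(\nu)/(-\Psi_*(\nu))\ge\overline\Lambda(\alpha)$. Any limit point $\mu\in\M$ of the measures $\nu$ then satisfies $\Phi_*(\mu)=\alpha$ and, by upper semi-continuity, $h(\mu)/(-\Psi_*(\mu))\ge\overline\Lambda(\alpha)$.\hfill$\Box$

\section{Proof of Theorem \ref{level}}\label{proof1}

\subsection{$\E\le\D\le\underline\Lambda\le\overline\Lambda\le\E$}
For $\alpha\in\R^d$ and $\eps>0$ let
$$
V(\alpha,\eps)=\bigcup_{N\ge1}V_N,\qquad V_N=\{x:\ |\phi_\ell(x)/\ell-\alpha|<\eps\text{ for all }\ell\ge N\}.
$$
This set contains $E_\Phi(\beta)$ whenever $|\beta-\alpha|<\eps$. By \eqref{length}, for $n\ge CN$ the balls $[w]$, $w\in F(\alpha,n,\eps)$, cover $V_N$. So if $V(\alpha,\eps)\neq\emptyset$, (F2) gives
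\begin{equation}\label{cover}
\dim_HV(\alpha,\eps)\le\underline\Lambda(\alpha,\eps),\qquad\dim_PV(\alpha,\eps)\le\overline\Lambda(\alpha,\eps).
\end{equation}

Suppose that $E_\Phi(\alpha)\ne\emptyset$. Letting $\eps\to0$, we get $0\le\D(\alpha)\le\underline\Lambda(\alpha)\le\overline\Lambda(\alpha)$. Proposition~\ref{upper} then shows that $\alpha\in L_\Phi$ and $\overline\Lambda(\alpha)\le\E(\alpha)$. Conversely, let $\alpha\in L_\Phi$. Proposition~\ref{lower}, with $\xi\equiv\alpha$ and $s=\E(\alpha)$, shows that $E_\Phi(\alpha)\ne\emptyset$ and $\E(\alpha)\le\D(\alpha)$.

\subsection{Weak concavity}
Given $\alpha,\beta\in L_\Phi$, take the weights $a=-1/\Psi_*(\mu_\alpha)$ and $b=-1/\Psi_*(\mu_\beta)$, which lie in $[1/C,1/c]$. For $t\in[0,1]$ put $z=ta+(1-t)b$ and $\mu=(ta\mu_\alpha+(1-t)b\mu_\beta)/z$. Since $h$ and $\Gamma_*$ are affine, \eqref{opt} gives
$$
\Phi_*(\mu)=\frac{ta\alpha+(1-t)b\beta}z,\qquad-\Psi_*(\mu)=\frac1z,\qquad h(\mu)=\frac{t\E(\alpha)+(1-t)\E(\beta)}z.
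$$
Thus $\E(\Phi_*(\mu))\ge t\E(\alpha)+(1-t)\E(\beta)$, which completes the proof of (1).

\subsection{The dimension of $\Sigma_A$}
Apply (1) to the zero potential and $\alpha=0$. The level set is then $\Sigma_A$, and $F(0,n,\eps)=\B_n$. Hence $D(\Psi)$ exists and
$$
\dim_H\Sigma_A=D(\Psi)=\max_{\mu\in\M}\frac{h(\mu)}{-\Psi_*(\mu)}.
$$
For the given $\Phi$, the last quantity is $\max_{L_\Phi}\E=\max_{L_\Phi}\D$. By (F2), both box dimensions of $\Sigma_A$ lie between $\dim_H\Sigma_A$ and $D(\Psi)$. This proves (2).\hfill$\Box$

\section{Proof of Theorem \ref{local}}\label{proof2}

\subsection{Density}
If $\xi(\Sigma_A)\subset L_\Phi$, Proposition~\ref{lower} with $s=0$ shows that $E_\Phi(\xi)$ meets every cylinder. This proves (2), and the density in (4).

\subsection{$\dim_PE_\Phi(\xi)\le s_+$}
Let $K$ be the compact set $\xi(\Sigma_A)\cap L_\Phi$, and let $s>s_+$. By Theorem~\ref{level}(1), we have $E_\Phi(\xi)\subset\bigcup_{\beta\in K}E_\Phi(\beta)$, and each $\alpha\in K$ admits $\eps_\alpha>0$ with $\overline\Lambda(\alpha,\eps_\alpha)<s$. Finitely many of the open balls with center $\alpha$ and radius $\eps_\alpha$ cover $K$. The corresponding sets $V(\alpha,\eps_\alpha)$ cover $E_\Phi(\xi)$, so $\dim_PE_\Phi(\xi)\le s$ by \eqref{cover}.

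\subsection{The lower bounds}\label{last}
Let $x\in\Sigma_A$ be such that $\alpha=\xi(x)\in L_\Phi$. For $0<t<1$ consider the shrunken copy
$$
L_t=(1-t)\alpha+tL_\Phi\subset L_\Phi.
$$
The measures $(1-t)\mu_\alpha+t\mu_\beta$, $\beta\in L_\Phi$, show that
$$
\E\ge s_t:=\frac{(1-t)h(\mu_\alpha)}{-\Psi_*(\mu_\alpha)+tC}\quad\text{on }L_t,
$$
and $s_t\to\E(\alpha)=\D(\alpha)$ as $t\to0$. Consider two cases.
\begin{itemize}
\item[(a)] $\alpha\in\ri(L_\Phi)$. Then $L_t$ is a neighborhood of $\alpha$ in $\aff(L_\Phi)$.
\item[(b)] $d=1$ and $\xi(\Sigma_A)\subset L_\Phi$. Then $L_t$ is a neighborhood of $\alpha$ in the interval $L_\Phi$, even if $\alpha$ is an endpoint.
\end{itemize}
In both cases, continuity of $\xi$ at $x$ provides a nonempty prefix $u$ of $x$ with $\xi([u])\subset L_t$. Proposition~\ref{lower} gives $\dim_HE_\Phi(\xi)\ge s_t$, and letting $t\to0$ we obtain $\dim_HE_\Phi(\xi)\ge\D(\alpha)$.

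Now take the supremum over $x$. Case (a) gives (1). Together with the upper bound, it gives (3), while case (b) gives (4).\hfill$\Box$

\begin{remark}
(1) The variant with discontinuities stated in \cite[Remark 4]{BQ} follows as well. Suppose that $\xi:\Sigma_A\to\aff(L_\Phi)$ is only assumed continuous at the points outside a set $S$. The proof of Proposition~\ref{lower} uses continuity only at $\bx$, so $\rho$ is now carried by $E_\Phi(\xi)\cup S$. Case (a), applied to the points $x\notin S$, gives
$$
\dim_H(E_\Phi(\xi)\cup S)\ge\sup\{\D(\alpha):\alpha\in\xi(\Sigma_A\setminus S)\cap\ri(L_\Phi)\}.
$$
If $\dim_HS$ is smaller than this supremum, the same bound holds for $E_\Phi(\xi)$.

(2) In Theorem~\ref{local}(4), the hypothesis $d=1$ can be weakened to the condition that $L_\Phi$ is a polytope. Indeed, if $\beta\in L_\Phi$ is close enough to $\alpha$, then $\alpha+(\beta-\alpha)/t$ satisfies each of the finitely many linear inequalities defining $L_\Phi$. So $L_t$ is still a neighborhood of $\alpha$ in $L_\Phi$, which is all that case (b) uses.
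\end{remark}

\end{document}
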